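\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bx}{{\bf x}}
\newcommand{\bz}{{\bf z}}
\newcommand{\be}{{\bf e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Ground state energy of the dilute three-dimensional Bose gas
with Rashba spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ground state energy of a three-dimensional Bose gas with Rashba
spin-orbit (SO) coupling, in the thermodynamic limit and to leading order in the
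density $\rho$. The one-particle energy of this gas is minimal on a whole ring of
momenta. For every SO coupling strength and every bounded, radial, repulsive
interaction of finite range, we prove that the energy per particle is
$e_*\rho+o(\rho)$. The constant $e_*$ is the minimum, over probability measures on
the ring, of a quadratic functional given by two-body scattering. It is at most
half of the value for a condensate with a single momentum. For weak SO coupling we
find all minimizers, which put equal weights on two opposite momenta, and we prove
that the in-plane spin polarization of approximate ground states tends to zero. For
a spin-independent interaction with scattering length $a$, the constant $e_*$ tends
to $2\pi a$ as the SO coupling tends to zero. Thus an arbitrarily weak Rashba
coupling halves the leading term $4\pi a\rho$ of the usual dilute Bose gas.
\end{abstract}

\section{Introduction}
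Laser fields can tie the internal state of a neutral atom to its momentum. A
Bose-Einstein condensate with such a spin-orbit (SO) coupling along one axis was
produced in 2011 \cite{Lin}, and schemes for the rotationally symmetric Rashba
coupling were proposed in the same year \cite{Campbell}. With Rashba coupling the
one-particle energy is minimal on a ring in momentum space. The ideal Bose gas is
then infinitely degenerate, and the interaction decides which momenta are occupied.

In three dimensions, $N$ bosons of mass $m$ with two spin states and Rashba coupling
have the Hamiltonian
\[
\sum_{j=1}^N\Big[-\frac{\hbar^2}{2m}\nabla^2+\frac{i\hbar^2\tilde k_0}{m}
(\sigma_x\partial_x+\sigma_y\partial_y)\Big]_j+\sum_{i<j}\tilde v(\bx_i-\bx_j),
\]
where $\sigma_x,\sigma_y$ are Pauli matrices, $\tilde k_0>0$ is the SO coupling
strength and $\tilde v$ is the pair interaction. We measure lengths in a unit $x_s$
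and energies in the unit $\hbar^2/(2mx_s^2)$, put $k_0=\tilde k_0x_s$, and add
$k_0^2$ to the energy of each particle. This gives
\begin{equation}\label{H}
H_N=\sum_{i=1}^Nh_i+\sum_{i<j}v(\bx_i-\bx_j),
\end{equation}
where $h$ is the operator on $L^2(\R^3;\C^2)$ with symbol
\begin{equation}\label{h}
h(p)=D(p)^*D(p),\qquad D(p)=\sigma_xp_x+\sigma_yp_y-k_0+ip_z .
\end{equation}
The interaction $v$ multiplies the spin component $(j,l)$ of a pair by a function
$v_{jl}=v_{lj}$ ($j,l=1,2$). We assume throughout that \emph{the $v_{jl}$ are
nonnegative, bounded, radial and compactly supported, and are not all zero.}

Write $p=(p_\perp,p_z)$. The eigenvalues of $h(p)$ are $(|p_\perp|\mp k_0)^2+p_z^2$.
The lower one equals $d(p)^2$, where $d(p)$ is the distance from $p$ to the ring
$\{k_0\be_\theta\}$. If $p_\perp$ has polar angle $\theta$, the corresponding
eigenvector is $u_\theta$. Here
\[
\be_\theta=(\cos\theta,\sin\theta,0)^T,\qquad
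u_\theta=2^{-1/2}(1,e^{i\theta})^T,\qquad\theta\in\T=\R/2\pi\mathbb Z .
\]
By a \emph{state} we mean a normalized $H^1$ function that is symmetric under
permutations of the particles. Let $E(N,L)$ be the infimum of $\la\Psi,H_N\Psi\ra$
over states supported, in each variable, in a cube of side $L$. We denote by
$e^-(\rho)$ and $e^+(\rho)$ the lower and upper limits of $E(N,L)/N$ as
$L\to\infty$ and $N/L^3\to\rho$. The spin polarization of a state along the
$x$-axis is
\[
S(\Psi)=\frac1N\sum_{i=1}^N\la\Psi,(\sigma_x)_i\Psi\ra .
\]

When $k_0=0$ and $v$ is spin-independent with scattering length $a$, the theorem of
Dyson \cite{Dyson} and of Lieb and Yngvason \cite{LY} gives
$e^\pm(\rho)=4\pi a\rho+o(\rho)$. See \cite{FS} for the next order and \cite{MNW}
for lattice gases. When $k_0>0$, the Gross-Pitaevskii functional predicts the same
value $4\pi a\rho$. For spin-dependent interactions it predicts a plane-wave phase,
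which has one momentum and is fully polarized, or a stripe phase, which has two
opposite momenta \cite{Wang}. Gopalakrishnan, Lamacraft and Goldbart \cite{GLG},
building on \cite{YS}, argued that this picture fails at low density. In their
renormalization analysis the interaction between opposite momenta disappears, at a
logarithmic rate in three dimensions, so the dilute gas should occupy two opposite
momenta and should not be polarized. Ozawa and Baym \cite{OB1,OB2} computed the
two-body $T$-matrix for contact interactions and used it as a mean-field coupling.
These are the works closest to ours. They give no lower bound for $H_N$, and we know
of no earlier rigorous determination of the leading term of $e^\pm(\rho)$ for any
$k_0>0$. The proof in \cite{LY} does not carry over. It uses a spectral gap above a
single constant mode in small boxes, and its effective interaction does not depend
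on the momenta.

Our purpose is to solve this problem. We prove that
\begin{equation}\label{main}
\lim_{\rho\to0}\frac{e^\pm(\rho)}{\rho}=e_*:=\min_\mu I(\mu),\qquad
I(\mu)=\frac12\iint_{\T^2}F(\theta-\theta')\,d\mu(\theta)\,d\mu(\theta'),
\end{equation}
where $\mu$ runs over probability measures and $F$ is the scattering energy defined
in \eqref{F}. For small $k_0$ we solve the minimization problem and prove the absence
of in-plane polarization predicted in \cite{GLG}.

One step of our proof resembles an idea of Bao and Cai \cite{BC}, who studied the
Gross-Pitaevskii energy with SO coupling along one axis. They factor the carrier
waves $e^{\pm ik_0x}$ out of the two components. The coupling between different
carriers then oscillates and averages out, apart from an energy gain that is produced
by a small oscillating corrector. We consider carrier waves for pairs of particles in the
many-body problem. A pair with momenta near the ring and nonzero total momentum has
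just two carriers in its relative coordinate. After they are factored out, only an
interaction between densities is left. Our corrector is the solution of a
scattering problem, and for opposite momenta it cancels the whole interaction.

We also use several known tools: sliding and geometric localization
\cite{CLY,BFS,Lewin}, the use of only the high-momentum kinetic energy for scattering
\cite{LSS}, the completion of a square with the scattering solution in the spirit of
\cite{BFS,Brooks}, and Onsager's positivity argument \cite{Onsager}.

Section 2 introduces $F$ and analyzes it for small $k_0$. Section 3 contains the
main estimate, a lower bound in a small cube. In section 4 we pass to the
thermodynamic limit, prove the matching upper bound and state the final theorems.
Section 5 summarizes the results. We write $a\lesssim b$ for $a\le Cb$ with $C$
independent of $\rho$ and of the state. A subscript $i$ on a one-particle operator
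means that it acts on particle $i$. Differences of angles are taken in $[-\pi,\pi]$.

\section{Effective interaction}
For a pair of particles we use the relative position $r=\bx_1-\bx_2$, and we take the
Fourier transform in the center of mass $X=(\bx_1+\bx_2)/2$. The momenta are then
$p_1=K/2+q$ and $p_2=K/2-q$, where $q$ is dual to $r$. The restriction of a function
or an operator to a fixed $K$ is called its \emph{fiber}. The fiber of $h_1+h_2$ has
the symbol
\[
T_K(q)=h(p_1)\otimes1+1\otimes h(p_2)\ \ge\ d_K(q)^2,\qquad
d_K(q):=\max\{d(p_1),d(p_2)\}.
\]
For $\theta,\theta'\in\T$ let $K=k_0(\be_\theta+\be_{\theta'})$,
$q_0=k_0(\be_\theta-\be_{\theta'})/2$, and
\[
\varphi_{\theta\theta'}(r)=\tfrac12\big(e^{iq_0\cdot r}u_\theta\otimes u_{\theta'}
+e^{-iq_0\cdot r}u_{\theta'}\otimes u_\theta\big).
\]
This is the free bosonic pair wave of zero energy. Define
\begin{equation}\label{tau}
\tau(\theta-\theta')=\inf_{w\in C_c^\infty(\R^3;\C^4)}
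\Big\{\la w,T_Kw\ra+\|\sqrt v\,(\varphi_{\theta\theta'}+w)\|^2\Big\}
\end{equation}
and
\begin{equation}\label{F}
F(0)=\tau(0),\qquad F(\theta)=2\tau(\theta)\quad\text{for }\theta\ne0 .
\end{equation}
Simultaneous rotations of space and spin about the $z$-axis show that the infimum
depends only on $\theta-\theta'$. The function $\tau$ is even, and $w=0$ shows that
it is bounded. By convexity, $w$ may be taken symmetric under exchange of the two
particles.

\subsection{Basic properties}
Under the change of length unit that makes $k_0=1$, both $e^\pm(\rho)/\rho$ and $F$
are multiplied by $k_0$. We therefore set $k_0=1$, except in sections
\ref{sec:weak} and \ref{sec:final}.

For $K\in\R^3$ with $K_\perp\ne0$, let $\theta_K$ be the polar angle of $K_\perp$
and put
\[
\theta_\pm=\theta_K\pm\arccos\min\{1,|K_\perp|/2\},\qquad
q_K=\tfrac12(\be_{\theta_+}-\be_{\theta_-}).
\]

\begin{lemma}\label{lem:geo}
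If $d_K(q)\le s\le20$, then $|K-\be_{\theta_+}-\be_{\theta_-}|\le4s$, and $q$ lies
within $C(s/|K_\perp|)^{1/2}$ of $q_K$ or $-q_K$. If $|K_\perp|$ stays in a compact
subset of $(0,2)$, this distance is $O(s)$. Moreover,
\begin{equation}\label{vol}
\big|\{q:\ d_K(q)\le s,\ d(p_2)\le s'\}\big|\le Cs'^2(s/|K_\perp|)^{1/2},
\qquad0<s'\le s\le20 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $|K_z|\le2s$ and $|K_\perp|\le2+2s$. For the distance
bounds we may assume $s\le1/2$. Choose $\theta$ with $|p_1-\be_\theta|\le s$. Since
$d(K-p_1)\le s$, the length of $K_\perp-\be_\theta$ differs from $1$ by at most
$2s$. Squaring gives
\[
\big|\cos(\theta-\theta_K)-|K_\perp|/2\big|\le3s/|K_\perp| .
\]
The function $\arccos$ is H\"older continuous with exponent $1/2$, and it is Lipschitz
away from $\pm1$. This proves both distance bounds. A ball of radius $R$ meets
$\{d\le s'\}$ in a set of volume at most $Cs'^2R$, which gives \eqref{vol}.
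\end{proof}

Since $v\in L^1\cap L^\infty$, any matrix symbol $b$ and any measurable set $B$
satisfy
\begin{equation}\label{BS}
\|\sqrt v\,b(-i\nabla)\sqrt v\|\lesssim\|b\|_{L^1(B)}+\|b\|_{L^\infty(\R^3\setminus B)} .
\end{equation}
Let $|K|\le3$. For $|q|\ge10$ we have $d(p_1),d(p_2)\ge|q|/2$. On $\{|q|\le10\}$,
\eqref{vol} with $s'=s$ gives
\begin{equation}\label{int}
\int_{|q|\le10}d_K(q)^{-2}\,dq\lesssim|K_\perp|^{-1/2},
\end{equation}
and it shows that the functions $d_K^{-2}$ are uniformly integrable when $|K_\perp|$
is bounded below. Hence
\[
R_K=\sqrt v\,T_K^{-1}\sqrt v,\qquad t_K=\sqrt v\,(1+R_K)^{-1}\sqrt v
\]
are bounded and depend continuously on $K$, in norm, for $K_\perp\neq0$, $|K|\le3$.

\begin{lemma}\label{lem:F}
If $\theta-\theta'\ne\pi$, then
$\tau(\theta-\theta')=\la\varphi_{\theta\theta'},t_K\varphi_{\theta\theta'}\ra$.
The function $\tau$ is continuous and positive on $\T\setminus\{\pi\}$, and
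$\tau(\pi)=0$. The minimum in \eqref{main} is attained, and $0<e_*\le F(0)/4$.
\end{lemma}

\begin{proof}
Let $K\ne0$ and $\varphi=\varphi_{\theta\theta'}$. The functions $z=T_K^{1/2}w$ are
dense in $L^2$, and $B=\sqrt v\,T_K^{-1/2}$ extends to a bounded operator with
$BB^*=R_K$. The minimum of $\|z\|^2+\|\sqrt v\varphi+Bz\|^2$ is
$\la\sqrt v\varphi,(1+BB^*)^{-1}\sqrt v\varphi\ra$. This proves the formula and the
continuity. Each component of $\varphi$ is nonzero almost everywhere, so $\tau>0$.

Now let $K=0$. Write $\theta(q)$ for the polar angle of $q_\perp$. On the set
$\{\vep'<d(q)<\vep,\ |\theta(q)-\theta|<\vep\}$ consider the probability density
$\omega=d^{-2}/Z_0$. Its normalization $Z_0$ is comparable to
$\vep\log(\vep/\vep')$. Put
\[
w(r)=\int e^{iq\cdot r}\,u_{\theta(q)}\otimes u_{\theta(q)+\pi}\,\omega(q)\,dq .
\]
Then $w\in H^1$ and $\la w,T_0w\ra=2(2\pi)^3/Z_0$. On the support of $v$ we have
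$w=e^{i\be_\theta\cdot r}u_\theta\otimes u_{\theta+\pi}+O(\vep)$. Insert the
symmetrization of $-w$ in \eqref{tau}, which is allowed by density. Letting
$\vep'\to0$ and then $\vep\to0$ gives $\tau(\pi)=0$.

It follows that $F$ is lower semicontinuous, so $I$ has a minimizer. The minimum is
positive because $\mu\otimes\mu$ charges every neighborhood of the diagonal.
Finally, $I(\frac12\delta_0+\frac12\delta_\pi)=F(0)/4$.
\end{proof}

\subsection{Weak SO coupling}\label{sec:weak}
We now keep $v$ fixed and vary $k_0$. The scattering lengths $a_{jl}$ and their mean
$\bar a$ are given by
\[
8\pi a_{jl}=\inf_{w\in C_c^\infty}\int_{\R^3}\big(2|\nabla w|^2+v_{jl}|1+w|^2\big)\,dr,
\qquad\bar a=\frac{a_{11}+a_{22}+2a_{12}}4 .
\]

\begin{theorem}[Small $k_0$]\label{thm:weak}
Suppose $a_{11}+a_{22}>0$. There is $k_*>0$ such that, for $0<k_0<k_*$ and all $\mu$,
\begin{equation}\label{stab}
I(\mu)\ge\frac{F(0)}4\Big(1+\Big|\int e^{i\theta}d\mu\Big|^2\Big).
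\end{equation}
The minimizers of $I$ are exactly the measures
$\frac12(\delta_\theta+\delta_{\theta+\pi})$, and
$e_*=F(0)/4=2\pi\bar a+O(k_0|\log k_0|)$.
\end{theorem}

\begin{proof}
Let $\theta\ne\pi$ be the angle between the two momenta and $c=|\cos(\theta/2)|$, so
that $|K|=2k_0c$. By scaling, \eqref{int} bounds the integral of $\|T_K(q)^{-1}\|$
over $|q|\le10k_0$ by $Ck_0c^{-1/2}$. For $|q|\ge10k_0$ we have
$\|T_K(q)^{-1}-(2|q|^2)^{-1}\|\le Ck_0|q|^{-3}$. Use \eqref{BS} with $B$ the unit
ball. For small $k_0$ this gives
\[
\big\|R_K-\sqrt v\,(-2\nabla^2)^{-1}\sqrt v\big\|\le Ck_0\big(|\log k_0|+c^{-1/2}\big).
\]
On the support of $v$, the components $11,22,12,21$ of the pair wave $\varphi$ are,
up to $O(k_0)$, constants of modulus $\frac12,\frac12,\frac c2,\frac c2$. The
minimization in Lemma \ref{lem:F} also applies to the definition of $a_{jl}$. Hence
\begin{equation}\label{tauexp}
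\tau(\theta)=2\pi(a_{11}+a_{22})+4\pi a_{12}c^2+O\big(k_0(|\log k_0|+c^{-1/2})\big).
\end{equation}
In addition $\tau(\theta)\ge\|\sqrt v\varphi\|^2/(1+\|R_K\|)\ge c^{1/2}/C$, uniformly
for small $k_0$. We claim that
\begin{equation}\label{minor}
F(\theta)>F(0)\cos^2(\theta/2),\qquad\theta\ne0,\pi .
\end{equation}
The last lower bound proves this for $0<c\le c'$, where $c'$ is independent of
$k_0$. For $c\ge c'$ and small $k_0$ it follows from \eqref{F} and \eqref{tauexp}.

The two sides of \eqref{minor} agree at $0$ and $\pi$. Integration against
$\mu\otimes\mu$ gives \eqref{stab}. We have $I(\mu)=F(0)/4$ exactly when
$\theta-\theta'\in\{0,\pi\}$ almost everywhere and $\int e^{i\theta}d\mu=0$. This
identifies the minimizers. The expansion of $e_*$ is \eqref{tauexp} at $\theta=0$.
\end{proof}

\section{Energy in a small cube}
We return to $k_0=1$ and let $\rho\to0$. Fix the scales
\begin{equation}\label{scales}
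\ell=\rho^{-0.412},\quad\eta=\rho^{0.41},\quad\lambda=\rho^{0.365},\quad
\nu=\rho^{-0.07},\quad s_1=\lambda^{-1/2},\quad s_2=\lambda^{-1}.
\end{equation}
The cube will have side $\ell$. Let $u(p)$ be a fixed $C_c^\infty$ function that
equals $u_{\theta(p)}$ for $d(p)\le1/4$. Define the Fourier multipliers
\[
A=1_{\{d\le\eta\}}\,u(p)^*,\qquad P=A^*A,\qquad Q=1_{\{d\le\lambda\}}-P .
\]
The operator $A$ maps spinors to scalar functions, and $P$ and $Q$ are mutually
orthogonal projections. We only use the part of the kinetic energy given by
\[
h^>(p)=\begin{cases}h(p),&d(p)>\eta,\\ \eta^2(1-P(p)),&d(p)\le\eta .\end{cases}
\]
It satisfies $\eta^2(1-P)\le h^>\le h$. Let $H_M^>$ be the Hamiltonian \eqref{H} for
$M$ particles with $h^>$ in place of $h$.

\subsection{Removal of the carrier waves}
Put
\[
W(r)=\frac4{\pi^2}(1+|r|^2)^{-3},\qquad W_s(r)=s^{-3}W(r/s),\qquad
\|g\|_s^2=\int W_s|g|^2\,dr .
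\]
The function $W$ is a probability density and a positive superposition of centered
Gaussians. Its Fourier transform $\widehat W(p)=(1+|p|)e^{-|p|}$ is positive and
radially decreasing. Below, $g$ may take values in a Hilbert space, and $b$ denotes a
symbol in a fixed bounded subset of $C_c^\infty(\R^3)$. For $s\ge1$ we have
$W_s(r+r')\le C(1+|r'|)^6W_s(r)$, and therefore
\begin{equation}\label{mult}
\|b(-i\nabla)g\|_s\lesssim\|g\|_s .
\end{equation}

\begin{lemma}\label{lem:carrier}
Let $1\le s'\le s$. Suppose that $g\in L^2$ and that $\hat g$ is supported in the two
balls of radius $C_0/s$ around $\pm q_0$. The following bounds hold with constants
independent of $q_0$, $s$ and $s'$.

(i) $|g(0)|+\|g\|_{s'}\lesssim\|g\|_s$.

(ii) If $g$ is even, then
\[
\Big\|b(-i\nabla)g-\tfrac12\big(b(q_0)e^{iq_0\cdot r}+b(-q_0)e^{-iq_0\cdot r}\big)g(0)\Big\|_{s'}
\lesssim\frac{s'}s\|g\|_s .
\]

(iii) If $\hat g$ is supported in the ball around $q_0$ alone, then
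$\|g-e^{iq_0\cdot r}g(0)\|_{s'}\lesssim(s'/s)\|g\|_s$.
\end{lemma}

\begin{proof}
In each case the function to be estimated has the form
$(2\pi)^{-3/2}\int m_r(q)\hat g(q)\,dq$. In (i), $m_r=e^{iq\cdot r}$. In (ii),
$m_r(q)=B_r(q)-B_r(q_0)$, where $B_r$ is the even part of $b(q)e^{iq\cdot r}$ as a
function of $q$. In (iii), $m_r=e^{iq\cdot r}-e^{iq_0\cdot r}$. In the last two cases
$m_r$ vanishes at the centers of the relevant balls.

Multiply $m_r$ by a smooth cutoff at scale $1/s$ that equals one on these balls. Let
$|r|\le s$. The product is supported in a set of volume $O(s^{-3})$, and its
derivatives of order $j\le6$ are $O(\kappa_rs^j)$. Here $\kappa_r=1$ in (i), and
$\kappa_r=(1+|r|)/s$ in (ii) and (iii). Its Fourier transform is thus bounded by
$C\kappa_rW_s$. By the Cauchy-Schwarz inequality, the function to be estimated is at
most $C\kappa_r\|g\|_s$ at the point $r$. We integrate its square using
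$\int W_{s'}(1+|r|)^2\,dr\lesssim s'^2$. On $|r|>s$ we use
$W_{s'}\lesssim(s'/s)^3W_s$, together with \eqref{mult} and the bound on $|g(0)|$.
\end{proof}

Let $\Phi$ be a symmetric $M$-particle function. For bounded Fourier multipliers
$B,B'$ define $n_B(p)=\sum_i(B^*e^{-ip\cdot\bx}B)_i$ and
\begin{align*}
x_s(B,B')&=\int W_s(\bx_1-\bx_2)\,|B_1B'_2\Phi|^2,\\
y_s(B,B')&=\frac1{M(M-1)}\Re\int\widehat W(sp)\,
\la n_B(p)\Phi,n_{B'}(p)\Phi\ra\,\frac{dp}{(2\pi)^3}.
\end{align*}
The numbers $y_s$ form a Gram matrix, so $y_s(B,B')^2\le y_s(B,B)y_s(B',B')$. If
$(c_{\alpha\beta})$ is real, symmetric and positive semidefinite, then
\begin{equation}\label{mono}
s\mapsto\sum_{\alpha,\beta}c_{\alpha\beta}\,y_s(B_\alpha,B_\beta)
\quad\text{is nonincreasing.}
\end{equation}

\begin{lemma}\label{lem:gram}
Suppose that $B$ and $B'$ have norm at most one, and that their symbols are supported
in $\{d\le\kappa\}$ and $\{d\le\kappa'\}$, where $\kappa,\kappa'\le1$. Then
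\[
|x_s(B,B')-y_s(B,B')|\lesssim\frac{\kappa\kappa'}{sM}\|B_1\Phi\|\,\|B_1'\Phi\|,
\qquad x_s(B,B)\lesssim\frac{\kappa^2}s\|B_1B_2\Phi\|^2 .
\]
\end{lemma}

\begin{proof}
A ball of radius $R$ meets $\{d\le\kappa\}$ in volume $O(\kappa^2R)$. Hence
\begin{equation}\label{schur}
\sup_p\int_{d(p')\le\kappa}\widehat W(s(p-p'))\,dp'\lesssim\kappa^2/s .
\end{equation}
The terms with $i\ne j$ in the double sum that defines $y_s$ add up to $x_s$. The
terms with $i=j$ are estimated by the Cauchy-Schwarz inequality and \eqref{schur}.
The second bound is the Schur test in the momentum of particle $1$, at fixed $\bx_2$.
\end{proof}

\subsection{The main estimate}
Let $c_0>0$ and $c_1\ge0$ be constants such that
\begin{equation}\label{c01}
I(\mu)\ge c_0+c_1\Big(\int\cos\theta\,d\mu\Big)^2
\quad\text{for all probability measures }\mu .
\end{equation}
The choice $c_0=e_*$, $c_1=0$ is always possible.

\begin{theorem}[Small cube]\label{thm:cube}
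Fix $C_0\ge1$. As $\rho\to0$,
\[
\la\Psi,H_M^>\Psi\ra\ge\big(c_0+c_1S(\Psi)^2-o(1)\big)\frac{M^2}{\ell^3},
\]
uniformly for $\rho\ell^3/C_0\le M\le C_0\rho\ell^3$ and for $M$-particle states
$\Psi$ supported in a cube of side $\ell$.
\end{theorem}

\begin{proof}
The number $M$ is comparable to $\rho^{-0.236}$, and $\ell^{-3}$ is comparable to
$\rho/M$. We may assume
\begin{equation}\label{kin}
\la\Psi,h_1^>\Psi\ra\lesssim\rho,
\end{equation}
since otherwise the kinetic energy alone gives the result.

\emph{Step 1. A finite minorant of $F$.} Fix $0<\vep<\frac12\min\{c_0,F(0)\}$.
Being lower semicontinuous, $F$ is an increasing limit of even, continuous,
nonnegative functions. By weak compactness of the probability measures, one of them,
$F_1$, satisfies $F_1(0)>\vep$ and obeys \eqref{c01} with $c_0-\vep$ in place of
$c_0$. The function $(F_1-\vep)_+$ vanishes near $\pi$. Change it by less than $\vep$
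in a small neighborhood of $0$. In this way we obtain $\delta\in(0,1)$ and an even
continuous $f\ge0$ such that $f(0)>0$, $f<F$ on $\T\setminus\{\pi\}$, and
\begin{gather}
f(\theta)=f(0)(1-|\theta|)\ \text{ for }|\theta|\le\delta,\qquad
f(\theta)=0\ \text{ for }|\theta|\ge\pi-\delta,\label{fshape}\\
\frac12\iint f(\theta-\theta')\,d\mu\,d\mu\ge c_0-2\vep
+c_1\Big(\int\cos\theta\,d\mu\Big)^2.\label{fmin}
\end{gather}

Choose finitely many smooth $\chi_\alpha\ge0$ on $\T$ with $\sum\chi_\alpha^2=1$,
each supported within $\min\{\vep,\delta/10\}$ of an angle $\theta_\alpha$. Put
$f_{\alpha\beta}=f(\theta_\alpha-\theta_\beta)$. The function $F-f$ has a positive
lower bound on $|\theta|\le\pi-\delta/2$. So, if the partition is fine enough,
\begin{equation}\label{ftilde}
\tilde f(\theta,\theta'):=\sum_{\alpha,\beta}f_{\alpha\beta}
\chi_\alpha(\theta)^2\chi_\beta(\theta')^2\le F(\theta-\theta')
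\quad\text{for all }\theta,\theta'.
\end{equation}
Extend $\chi_\alpha(\theta(p))$ from $\{d\le1/4\}$ to a fixed $C_c^\infty$ function
$\chi_\alpha(p)$. Put $A^\alpha=\chi_\alpha A$ and
$\zeta=1_{\{|K_\perp|\ge\delta/4\}}$. From now on constants may depend on these
choices.

\emph{Step 2. Preliminary bounds.} To suppress configurations with many particles in
the range of $Q$, set
\[
\cN=\sum_{i=1}^MQ_i,\qquad\Phi=e^{-\cN/\nu}\Psi .
\]
By \eqref{kin}, $\|Q_1\Psi\|^2\le\|(1-P_1)\Psi\|^2\lesssim\rho/\eta^2=\rho^{0.18}$,
and $\|\Phi-\Psi\|^2\le\la\Psi,\cN\Psi\ra/\nu\lesssim\rho^{0.014}$. Thus
\begin{equation}\label{close}
\|P_1\Phi-\Psi\|=o(1).
\end{equation}
Form $x_s$ and $y_s$ with this $\Phi$. We measure all errors against the finite number
\[
\cX=\ell^{-3}+\sum_\alpha y_{s_1}(A^\alpha,A^\alpha).
\]
Since $\eta^2/s_1=\rho^{1.0025}$, Lemma \ref{lem:gram} gives
\begin{equation}\label{xy}
x_s(B,B')=y_s(B,B')+o(\ell^{-3})\qquad
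\text{for }s\ge s_1\text{ and }B,B'\in\{P,A^\alpha\}.
\end{equation}
By the Gram property and \eqref{mono}, $x_s(A^\alpha,A^\beta)\lesssim\cX$ for
$s\ge s_1$. We have $A=\sum\chi_\alpha A^\alpha$ and $P=uA$. Applying \eqref{mult} on
each fiber, we obtain
\begin{equation}\label{low}
x_s(A^\alpha,A^\beta)+x_s(A,A)+x_s(P,P)+y_s(P,P)\lesssim\cX,\qquad s\ge s_1 .
\end{equation}

The inequality $\cN^2e^{-2\cN/\nu}\le\nu\cN$ gives
$\|Q_1Q_2\Phi\|^2\lesssim\nu\rho/(\eta^2M)$. By both parts of Lemma \ref{lem:gram},
\[
x_{s_1}(Q,Q)+y_{s_1}(Q,Q)\lesssim\frac{\nu\lambda^{5/2}}{\eta^2}\,\frac\rho M
\lesssim\rho^{0.0225}\ell^{-3}.
\]
The same lemma gives
$|x_{s_1}(Q,P)-y_{s_1}(Q,P)|\lesssim\lambda^{3/2}\rho^{1/2}/M=o(\ell^{-3})$. The Gram
property and \eqref{low} now yield $x_{s_1}(Q,P)=o(\cX)$.

By Lemma \ref{lem:geo}, the fibers of $\zeta Q_1Q_2\Phi$ and $\zeta Q_1P_2\Phi$
satisfy the hypothesis of Lemma \ref{lem:carrier} with $s=s_1$. Since
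$v\lesssim W_1$, part (i) of that lemma shows that
\begin{equation}\label{mid}
\|\sqrt v\,\zeta Q_1Q_2\Phi\|^2+\|\sqrt v\,\zeta Q_1P_2\Phi\|^2=o(\cX).
\end{equation}

\emph{Step 3. Completing the square.} On the pair $(1,2)$ define
\[
Z=1_{\{d_K>\lambda\}},\quad G=Z(h_1^>+h_2^>)^{-1},\quad
R^>=\sqrt v\,G\sqrt v,\quad t^>=\sqrt v\,(1+R^>)^{-1}\sqrt v,
\]
where $G=0$ on the set where $Z=0$. Then $1-Z=(P_1+Q_1)(P_2+Q_2)$ and
$0\le G\le Zd_K^{-2}$. For $|K|\le3$, the symbol of $G$ equals $T_K^{-1}$ outside a
subset of $\{|q|\le10\}$ of volume $O(\lambda^2)$. Uniform integrability and
\eqref{BS} give
\begin{equation}\label{Rconv}
\|R_K^>-R_K\|=o(1)\quad\text{uniformly for }|K|\le3,\ |K_\perp|\ge\delta/4 .
\end{equation}
Let $\cN'=\sum_{i\ge3}Q_i$ and
\[
\Theta=\la P_1P_2\Phi,\zeta t^>P_1P_2\Phi\ra,\qquad
\xi_0=(1+R^>)^{-1}\sqrt v\,\zeta P_1P_2\Phi,\qquad\xi=e^{-\cN'/\nu}\xi_0 .
\]
Then $\la\xi,(1+R^>)\xi\ra\le\la\xi_0,(1+R^>)\xi_0\ra=\Theta$. We claim that
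\begin{equation}\label{square}
\binom M2^{-1}\la\Psi,H_M^>\Psi\ra\ge\Theta-o(\Theta+\cX).
\end{equation}

The function $w_{12}=G\sqrt v\,\xi$ is symmetric in the particles $1,2$ and in the
particles $3,\dots,M$. Define $w_{ij}=w_{ji}$ by permutation, and put
$b_{ij}=(h_i^>)^{1/2}w_{ij}$. Expand the inequalities
\[
\sum_i\Big\|(h_i^>)^{1/2}\Psi+\sum_{j\ne i}b_{ij}\Big\|^2\ge0,\qquad
\binom M2\|\sqrt v\,\Psi-\xi\|^2\ge0,
\]
and add them. Since $(h_1^>+h_2^>)w_{12}=Z\sqrt v\,\xi$, the result is
\begin{equation}\label{expand}
\binom M2^{-1}\la\Psi,H_M^>\Psi\ra\ge2\Re\la\sqrt v\,(1-Z)\Psi,\xi\ra
-\la\xi,(1+R^>)\xi\ra-2M|\la b_{12},b_{13}\ra| .
\end{equation}
In the first term use $e^{-\cN'/\nu}\Psi=e^{(Q_1+Q_2)/\nu}\Phi$. The part $P_1P_2$ of
$1-Z$ contributes $2\Theta$. The other parts contribute $o(\Theta+\cX)$, by
\eqref{mid} and $\|\xi_0\|^2\le\Theta$. The second term is at least $-\Theta$.

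For the last term let $\gamma(p)=\eta^2+\min\{d(p)^2,1\}$. By the Cauchy-Schwarz
inequality and symmetry,
\[
|\la b_{12},b_{13}\ra|\le\|\gamma_3^{1/2}\gamma_2^{-1/2}b_{12}\|^2 .
\]
The symbol of $(h_1^>)^{1/2}G$ has squared norm at most $Zd_K^{-2}$. Decompose
dyadically in $d_K$ and in $d(p_2)$. Then \eqref{vol} gives, on the support of
$\zeta$,
\[
\int_{|q|\le10}\frac{Z\,dq}{d_K(q)^2\gamma(p_2)}\lesssim\lambda^{-3/2}|\log\rho| .
\]
For $|q|>10$ the integrand is bounded. On each fiber, the Fourier transform of
$\sqrt v\,g$ is bounded by $C\|g\|_{L^2}$ both in $L^\infty$ and in $L^2$. Taking
$g=\gamma_3^{1/2}\xi$, we get
\[
|\la b_{12},b_{13}\ra|\lesssim\lambda^{-3/2}|\log\rho|\,\la\xi,\gamma_3\xi\ra .
\]
Now $\gamma\le2\eta^2+d^21_{\{d>\eta\}}$. The last multiplier is at most $h^>$. When
it acts on particle $3$, it commutes with all operators in the definition of $\xi$.
Also $\|\sqrt v\,\zeta P_1P_2\|^2\lesssim\eta^{5/2}$, by \eqref{vol} and \eqref{BS}.
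With \eqref{kin} we find
$\la\xi,\gamma_3\xi\ra\lesssim\eta^2\Theta+\eta^{5/2}\rho$. Consequently
\[
M|\la b_{12},b_{13}\ra|\lesssim|\log\rho|
\big(\rho^{0.0365}\,\Theta+\rho^{0.0055}\,\ell^{-3}\big),
\]
and \eqref{square} follows.

\emph{Step 4. Reduction to densities.} We show that
\begin{equation}\label{dens}
\Theta\ge\sum_{\alpha,\beta}f_{\alpha\beta}\,x_{s_1}(A^\alpha,A^\beta)-o(\cX).
\end{equation}
Let $g$ and $g_{\alpha\beta}$ be the fibers of $A_1A_2\Phi$ and
$A_1^\alpha A_2^\beta\Phi$. If $f_{\alpha\beta}\ne0$, then \eqref{fshape} shows that
$g_{\alpha\beta}=0$ unless $|K_\perp|\ge\delta/4$. Fix such a $K$ with $g\ne0$. By
Bose symmetry, $g$ is even. By Lemma \ref{lem:geo}, we may apply Lemma
\ref{lem:carrier} with $q_0=q_K$ and $s=s_0:=\eta^{-1/2}$. Note that $s_1/s_0\to0$
and $K/2\pm q_K=\be_{\theta_\pm}+O(\eta)$. All errors below are uniform in $K$.

First take $b=u(p_1)\otimes u(p_2)$ and $s'=1$. The fiber of $P_1P_2\Phi$ then
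differs from $\varphi_{\theta_+\theta_-}g(0)$ by $o(1)\|g\|_{s_0}$ in the norm
$\|\cdot\|_1$. By \eqref{Rconv}, the continuity of $R_K$ and Lemma \ref{lem:F}, this
fiber contributes
\begin{equation}\label{fib1}
\tau(\theta_+-\theta_-)|g(0)|^2+o(1)\|g\|_{s_0}^2
\end{equation}
to $\Theta$.

Next take $b=\chi_\alpha(p_1)\chi_\beta(p_2)$ and $s'=s_1$. For real $a,a'$,
\[
\int W_{s_1}|ae^{iq_K\cdot r}+a'e^{-iq_K\cdot r}|^2\,dr
\le(a^2+a'^2)\big(1+\widehat W(2s_1q_K)\big).
\]
Since $f_{\alpha\beta}\ge0$, we obtain
\begin{equation}\label{fib2}
\sum_{\alpha,\beta}f_{\alpha\beta}\|g_{\alpha\beta}\|_{s_1}^2\le
\tfrac12\tilde f(\theta_+,\theta_-)\big(1+\widehat W(2s_1q_K)\big)|g(0)|^2
+o(1)\|g\|_{s_0}^2 .
\end{equation}
The coefficient of $|g(0)|^2$ here is at most $\tau(\theta_+-\theta_-)+o(1)$. Indeed,
if $|q_K|\ge s_1^{-1/2}$, then $\widehat W(2s_1q_K)=o(1)$, and $\tilde f\le2\tau$ by
\eqref{ftilde}. If $|q_K|<s_1^{-1/2}$, we use $\widehat W\le1$, the continuity of
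$\tilde f$ and $\tau$, and $\tilde f(\theta,\theta)\le F(0)=\tau(0)$. Now compare
\eqref{fib1} with \eqref{fib2} and integrate over $K$. The errors add up to
$o(1)x_{s_0}(A,A)$, which is $o(\cX)$ by \eqref{low}. This proves \eqref{dens}.

All terms of the sum in \eqref{dens} are nonnegative, and $f_{\alpha\alpha}=f(0)>0$.
Keeping only the diagonal terms and using \eqref{xy}, we get
\begin{equation}\label{absorb}
\cX\lesssim\Theta+\ell^{-3}.
\end{equation}

\emph{Step 5. Increasing the range.} We next prove
\begin{equation}\label{range}
\sum_{\alpha,\beta}f_{\alpha\beta}\,x_{s_1}(A^\alpha,A^\beta)\ge
\sum_{\alpha,\beta}f_{\alpha\beta}\,x_{s_2}(A^\alpha,A^\beta)-o(\cX).
\end{equation}
Write $f=f^0+f^1$ with $f^0(\theta)=f(0)(1-|\theta|)_+$. The Fourier coefficients of
$f^0$ are nonnegative, so the matrix $(f^0(\theta_\alpha-\theta_\beta))$ is positive
semidefinite. For this part, \eqref{range} follows from \eqref{mono} and \eqref{xy}.

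If $f^1(\theta_\alpha-\theta_\beta)\ne0$, then
$\delta\le|\theta_\alpha-\theta_\beta|\le\pi-\delta$. On the fibers where
$g_{\alpha\beta}\ne0$, the number $|K_\perp|$ therefore stays in a compact subset of
$(0,2)$, and $|\theta_+-\theta_-|\ge\delta/2$. By Lemma \ref{lem:geo},
$\hat g_{\alpha\beta}$ is supported within $O(\eta)$ of $\pm q_K$. Only one of these
two balls can occur, because $\chi_\alpha$ is supported in an arc of length
$\delta/5$. Lemma \ref{lem:carrier}(iii) with $s=1/\eta$ gives
\[
\|g_{\alpha\beta}\|_{s'}^2=|g_{\alpha\beta}(0)|^2+O(s'\eta)\|g_{\alpha\beta}\|_{1/\eta}^2,
\qquad s'=s_1,s_2 .
\]
Since $s_2\eta\to0$, integration over $K$ and \eqref{low} show that
$x_{s_1}(A^\alpha,A^\beta)-x_{s_2}(A^\alpha,A^\beta)=o(\cX)$ for these pairs. This
proves \eqref{range}.

\emph{Step 6. A classical inequality.} The map
$\psi\mapsto((A^\alpha\psi)_\alpha,(1-P)\psi)$ is an isometry. Apply it to every
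particle of $\Phi$ and take the squared modulus. This defines a measure of mass at
most one on configurations in which each particle is either discarded or has a label
$\alpha_i$ and a position $\bx_i$. Write $\mathbb E$ for integration against this
measure, and let sums run over the particles that are not discarded. Then
\[
M(M-1)\sum_{\alpha,\beta}f_{\alpha\beta}\,x_{s_2}(A^\alpha,A^\beta)
=\mathbb E\sum_{i,j}f_{\alpha_i\alpha_j}W_{s_2}(\bx_i-\bx_j)-O(M\lambda^3).
\]
The error comes from the terms $i=j$. It is $o(M^2\ell^{-3})$ because
$\lambda^3=\rho^{1.095}$.

Each Gaussian in the superposition that defines $W_{s_2}$ is a convolution square
$\omega*\omega$ of a positive Gaussian. Apply \eqref{fmin}, in homogeneous form, to
the measure $\sum_i\omega(\bx-\bx_i)\delta_{\theta_{\alpha_i}}$. Integrating over
$\bx$ and over the superposition gives
\[
\frac12\sum_{i,j}f_{\alpha_i\alpha_j}W_{s_2}(\bx_i-\bx_j)\ge
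\sum_{i,j}\big(c_0-2\vep+c_1\cos\theta_{\alpha_i}\cos\theta_{\alpha_j}\big)
W_{s_2}(\bx_i-\bx_j).
\]
Let $\Lambda'$ be the given cube enlarged by the margin $\sqrt{s_2\ell}$, and put
$U=W_{s_2}*1_{\Lambda'}$. Then $|\Lambda'|=(1+o(1))\ell^3$. For real numbers
$a_\alpha$, the Cauchy-Schwarz inequality for the positive definite kernel $W_{s_2}$,
followed by the one for $\mathbb E$, yields
\[
\mathbb E\sum_{i,j}a_{\alpha_i}a_{\alpha_j}W_{s_2}(\bx_i-\bx_j)\ge
\frac{M^2}{|\Lambda'|}\Big(\sum_\alpha a_\alpha
\la A_1^\alpha\Phi,U(\bx_1)A_1^\alpha\Phi\ra\Big)^2 .
\]
By \eqref{close}, $A_1^\alpha\Phi=(\chi_\alpha u^*)_1\Psi+o(1)$ in norm. The
multiplier $\chi_\alpha u^*$ has a fixed Schwartz kernel, and $\Psi$ is supported in
the cube. Also $0\le U\le1$, and $U\to1$ uniformly on the cube enlarged by half the
margin. So we may replace $U$ by $1$ with an error $o(1)$. For $a_\alpha=1$ the sum in
parentheses is then $1+o(1)$. For $a_\alpha=\cos\theta_\alpha$ it is within
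$\vep+o(1)$ of $S(\Psi)$, because $\la u_\theta,\sigma_xu_\theta\ra=\cos\theta$.

Combining these bounds with \eqref{dens} and \eqref{range}, we find
\[
\Theta\ge2\big(c_0+c_1S(\Psi)^2-2(1+c_1)\vep\big)\ell^{-3}-o(\cX).
\]
Together with \eqref{square} and \eqref{absorb}, this proves the theorem, since
$\vep$ is arbitrary.
\end{proof}

\section{Ground state energy in the dilute limit}
\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
Assume \eqref{c01}. Let $\Psi_N$ be states supported in cubes of side $L\to\infty$,
with $N/L^3\to\rho$. Then
\[
\liminf_{N\to\infty}\Big[\frac{\la\Psi_N,H_N\Psi_N\ra}N
-\rho\big(c_0+c_1S(\Psi_N)^2\big)\Big]\ge-o(\rho)\quad\text{as }\rho\to0,
\]
uniformly in the choice of the states.
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty((0,1)^3)$ with $0\le\phi\le1$ and
$c_\phi:=\int\phi^2\ge1/2$. Put $\rho'=c_\phi\rho$ and let $S_0\in[-1,1]$. For every
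$M\ge0$, on symmetric functions supported in a cube of side $\ell$, we have
\begin{equation}\label{affine}
H_M^>\ge2\rho'\sum_{i=1}^M\big(c_0+c_1S_0(\sigma_x)_i\big)
-\rho'^2\ell^3(c_0+c_1S_0^2)-o(\rho)M .
\end{equation}
To see this, let $C_1=2(c_0+c_1)/c_0$ and $M_1=\lceil C_1\rho'\ell^3\rceil$. If
$M\le\rho'\ell^3/C_1$, the right side is nonpositive. If
$\rho'\ell^3/C_1<M\le M_1$, use Theorem \ref{thm:cube} and $a^2\ge2aa'-a'^2$. If
$M>M_1$, symmetry and $v\ge0$ show that the energy per particle is at least the
lowest energy per particle of $M_1$ particles. By Theorem \ref{thm:cube}, this is at
least $2\rho'(c_0+c_1)-o(\rho)$.

Write $\Psi=\Psi_N$ and $\phi_\bz(\bx)=\phi((\bx-\bz)/\ell)$. For
$J\subset\{1,\dots,N\}$ set
\[
\Psi_{J,\bz}=\prod_{i\in J}\phi_\bz(\bx_i)
\prod_{i\notin J}\big(1-\phi_\bz(\bx_i)^2\big)^{1/2}\,\Psi .
\]
Then $\sum_J\|\Psi_{J,\bz}\|^2=1$, and every one-particle operator $O$ satisfies
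\[
\sum_J\sum_{i\in J}\la\Psi_{J,\bz},O_i\Psi_{J,\bz}\ra
=\sum_i\la\Psi,(\phi_\bz O\phi_\bz)_i\Psi\ra .
\]
Apply \eqref{affine} with $S_0=S(\Psi)$ to the particles in $J$, keeping the other
variables fixed. Sum over $J$. Integrate over a cube of side $L+\ell$ that contains
all $\bz$ for which $\phi_\bz$ meets the box, and divide by $c_\phi\ell^3N$. Up to an
error that vanishes as $N\to\infty$, the right side becomes
$c_\phi\rho(c_0+c_1S_0^2)-o(\rho)$.

On the left side, the interaction is at most the original interaction energy per
particle. By Plancherel's theorem, the kinetic symbol becomes
$\int h^>(p+p')\,d\omega(p')$, where $\omega$ is the probability measure with density
proportional to $|\hat\phi(\ell p')|^2$. Let $p_0=\rho^{0.411}$, so that
$p_0/\eta\to0$ and $p_0\ell=\rho^{-0.001}$. Note that $\|D(p+p')-D(p)\|=|p'|$.

If $|p'|\le p_0$ and $d(p+p')>\eta$, then $h(p)\ge\eta^2/4$, and so
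$h^>(p+p')\le(1+2p_0/\eta)^2h(p)$. If $|p'|\le p_0$ and $d(p+p')\le\eta$, then
\[
h^>(p+p')\le\eta^2h(p+p')\le2\eta^2h(p)+2\eta^4,
\]
because the upper eigenvalue of $h$ is at least one. For $|p'|>p_0$ we use
$h^>(p+p')\le2h(p)+2|p'|^2$ and the rapid decay of $\hat\phi$. Altogether
\[
\int h^>(p+p')\,d\omega(p')\le(1+o(1))h(p)+o(\rho).
\]
The lemma follows because $c_\phi$ can be taken arbitrarily close to $1$.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
We have $e^+(\rho)\le e_*\rho+o(\rho)$.
\end{lemma}

\begin{proof}
Draw $n$ independent angles from a minimizer of $I$. The expected value of $I$ at
their empirical measure is $(1-1/n)e_*+F(0)/(2n)$. It is therefore enough to prove
the bound with $I(\mu)$ in place of $e_*$, for a finite sum
$\mu=\sum\mu_\alpha\delta_{\theta_\alpha}$ with distinct $\theta_\alpha$.

In this proof let $\ell=\rho^{-0.6}$ and $M=\lfloor\rho(\ell+R)^3\rfloor+2$, where
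$R$ is the range of $v$. Then $\ell^{-2}=o(\rho)$ and $M^2\ell^{-3}\to0$. Take a real
$\phi\in C_c^\infty((0,1)^3)$ with $\int\phi^2=1$, and put
$\phi_\ell(\bx)=\ell^{-3/2}\phi(\bx/\ell)$. For $\alpha\le\beta$ choose an
exchange-symmetric $w_{\alpha\beta}\in C_c^\infty$ that attains \eqref{tau} for the
angles $\theta_\alpha,\theta_\beta$ up to $\vep$. Given phases $\vartheta_\alpha$, set
\begin{align*}
\psi(\bx)&=\phi_\ell(\bx)\sum_\alpha\sqrt{\mu_\alpha}\,
e^{i\vartheta_\alpha}e^{i\be_{\theta_\alpha}\cdot\bx}u_{\theta_\alpha},\\
w(\bx_1,\bx_2)&=\phi_\ell(\bx_1)\phi_\ell(\bx_2)\sum_{\alpha\le\beta}c_{\alpha\beta}\,
e^{i(\be_{\theta_\alpha}+\be_{\theta_\beta})\cdot X}w_{\alpha\beta}(r),
\end{align*}
where $c_{\alpha\alpha}=\mu_\alpha e^{2i\vartheta_\alpha}$ and
$c_{\alpha\beta}=2\sqrt{\mu_\alpha\mu_\beta}\,e^{i(\vartheta_\alpha+\vartheta_\beta)}$
for $\alpha<\beta$. The function $\psi\otimes\psi$ is given by the formula for $w$
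with $\varphi_{\theta_\alpha\theta_\beta}$ in place of $w_{\alpha\beta}$.

Under the average over the phases, the $c_{\alpha\beta}$ are mutually orthogonal.
Also $\sum|c_{\alpha\beta}|^2\tau(\theta_\alpha-\theta_\beta)=2I(\mu)$ and
$\sum|c_{\alpha\beta}|^2\le2$. So for some choice of the phases
\begin{equation}\label{pair}
\la w,(h_1+h_2)w\ra+\|\sqrt v\,(\psi\otimes\psi+w)\|^2
\le\big(2I(\mu)+2\vep+o(1)\big)\,\ell^{-3}\!\int\phi^4 .
\end{equation}
By the Riemann-Lebesgue lemma, $\|\psi\|\to1$. We divide $\psi$ by $\|\psi\|$ and
$w$ by $\|\psi\|^2$, which preserves \eqref{pair}. Our trial function is
\[
\Psi=\psi^{\otimes M}+\sum_{i<j}w(\bx_i,\bx_j)\prod_{l\ne i,j}\psi(\bx_l).
\]

Let $z$ be $w$ or $D_1w$. Then $|z|\lesssim\ell^{-3}$, $z$ vanishes for
$|\bx_1-\bx_2|>C$, and $|\psi|\lesssim\ell^{-3/2}$. Hence $\|z\|^2\lesssim\ell^{-3}$,
and the contraction of $z$ with $\psi$ in one or both variables has norm
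$O(\ell^{-3})$. It follows that
\begin{equation}\label{star}
\Big\|\sum_{j\ge2}z(\bx_1,\bx_j)\prod_{l\ne1,j}\psi(\bx_l)\Big\|^2
=(M-1)\|z\|^2+O(M^2\ell^{-6})=O(\rho).
\end{equation}
In the same way, the double sum in $\Psi$ has squared norm
$O(M^2\ell^{-3}+M^4\ell^{-6})=o(1)$. Thus $\|\Psi\|\to1$.

The terms of $D_1\Psi$ in which $D$ acts on $\psi$ have total norm $O(\ell^{-1})$,
since $D(\be_\theta)u_\theta=0$. By \eqref{star},
\[
\|D_1\Psi\|^2=(M-1)\|D_1w\|^2+o(\rho).
\]
In $\sqrt{v(\bx_1-\bx_2)}\,\Psi$, the terms with $i,j\ge3$ have total squared norm
$o(\ell^{-3})$. The terms with exactly one of $i,j$ in $\{1,2\}$ have total squared
norm $O(\rho\ell^{-3})$, again by \eqref{star}. Therefore
\[
\|\sqrt{v(\bx_1-\bx_2)}\,\Psi\|^2=\|\sqrt v\,(\psi\otimes\psi+w)\|^2+o(\ell^{-3}).
\]
With \eqref{pair}, this gives
$E(M,\ell)\le(I(\mu)+\vep+o(1))M^2\ell^{-3}\int\phi^4$.

Fill a large box with translates of the cube, separated by corridors of width $R$,
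and symmetrize the product of the translated states. The energies add, because $D$ is
a differential operator and different cubes do not interact. For large $L$ this state
has at least $N$ particles, and $E(N,L)$ is nondecreasing in $N$ because $h,v\ge0$.
Hence $e^+(\rho)\le E(M,\ell)/(\rho(\ell+R)^3)$. Let $\rho\to0$, and then let
$\vep\to0$ and $\int\phi^4\to1$.
\end{proof}

\subsection{Energy and polarization}\label{sec:final}

\begin{theorem}[Dilute limit]\label{thm:main}
For every $k_0>0$,
\[
\lim_{\rho\to0}\frac{e^-(\rho)}\rho=\lim_{\rho\to0}\frac{e^+(\rho)}\rho=e_*,
\qquad0<e_*\le\frac{F(0)}4 .
\]
In particular $e_*$ is at most half of the value $I(\delta_\theta)=F(0)/2$ that
belongs to a single momentum.
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:lower}, for $c_0=e_*$ and $c_1=0$, with Lemmas
\ref{lem:upper} and \ref{lem:F}.
\end{proof}

\begin{theorem}[Weak SO coupling]\label{thm:pol}
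Suppose $a_{11}+a_{22}>0$ and $0<k_0<k_*$. Then
\[
\lim_{\rho\to0}\frac{e^\pm(\rho)}\rho=\frac{F(0)}4=2\pi\bar a+O(k_0|\log k_0|).
\]
For each $\rho$, let $\Psi_N$ be states in cubes of side $L\to\infty$ with
$N/L^3\to\rho$, and suppose that
$\limsup_N\la\Psi_N,H_N\Psi_N\ra/N\le e_*\rho+o(\rho)$. Then
\[
\lim_{\rho\to0}\ \limsup_{N\to\infty}|S(\Psi_N)|=0 .
\]
The same holds for the polarization along the $y$-axis.
\end{theorem}

\begin{proof}
The first statement follows from Theorems \ref{thm:weak} and \ref{thm:main}. By
\eqref{stab}, Lemma \ref{lem:lower} applies with $c_0=c_1=e_*$, and this gives the
second. A rotation of space and spin by $\pi/2$ about the $z$-axis gives the third.
\end{proof}

\begin{remark}
For a spin-independent interaction,
$\lim_{k_0\to0}\lim_{\rho\to0}e^\pm(\rho)/\rho=2\pi a$, whereas the value at $k_0=0$
is $4\pi a$ \cite{LY}. The order of the limits matters. The calculations in
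\cite{GLG,OB1} suggest that the new value is reached only when
$k_0a\log(k_0^2/(\rho a))$ is large. We do not prove a statement about this
crossover.
\end{remark}

\section{Conclusions}
We have found the leading term of the ground state energy of the dilute
three-dimensional Bose gas with Rashba coupling, for all coupling strengths and all
bounded, radial, repulsive interactions of finite range. It is given by a
minimization problem on the ring of lowest momenta, in which opposite momenta do not
interact. A single momentum is therefore never optimal. For weak SO coupling and
nonzero intra-species repulsion, the minimizers are the pairs of opposite momenta
with equal weights. In that case the energy per particle is close to $2\pi\bar a\rho$,
and the in-plane polarization of approximate ground states tends to zero with the
density, as predicted in \cite{GLG}. Our results concern the energy and the
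polarization. They do not establish Bose-Einstein condensation or a rate of
convergence, and for strong SO coupling we have not identified the minimizers of $I$.

\begin{thebibliography}{99}
\bibitem{BC}
{\sc W. Bao and Y. Cai}, \textit{Ground states and dynamics of spin-orbit-coupled
Bose-Einstein condensates}, SIAM J. Appl. Math., 75 (2015), pp.~492--517;
arXiv:1407.5815.

\bibitem{BFS}
{\sc B. Brietzke, S. Fournais and J. P. Solovej}, \textit{A simple 2nd order lower
bound to the energy of dilute Bose gases}, Comm. Math. Phys., 376 (2020),
pp.~323--351.

\bibitem{Brooks}
{\sc M. Brooks}, \textit{Diagonalizing Bose gases in the Gross-Pitaevskii regime and
beyond}, Comm. Math. Phys., 406 (2025).

\bibitem{Campbell}
{\sc D. L. Campbell, G. Juzeli\=unas and I. B. Spielman}, \textit{Realistic Rashba
and Dresselhaus spin-orbit coupling for neutral atoms}, Phys. Rev. A, 84 (2011),
025602.

\bibitem{CLY}
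{\sc J. G. Conlon, E. H. Lieb and H.-T. Yau}, \textit{The $N^{7/5}$ law for charged
bosons}, Comm. Math. Phys., 116 (1988), pp.~417--448.

\bibitem{Dyson}
{\sc F. J. Dyson}, \textit{Ground-state energy of a hard-sphere gas}, Phys. Rev., 106
(1957), pp.~20--26.

\bibitem{FS}
{\sc S. Fournais and J. P. Solovej}, \textit{The energy of dilute Bose gases}, Ann. of
Math., 192 (2020), pp.~893--976.

\bibitem{GLG}
{\sc S. Gopalakrishnan, A. Lamacraft and P. M. Goldbart}, \textit{Universal phase
structure of dilute Bose gases with Rashba spin-orbit coupling}, Phys. Rev. A, 84
(2011), 061604(R).

\bibitem{Lewin}
{\sc M. Lewin}, \textit{Geometric methods for nonlinear many-body quantum systems},
J. Funct. Anal., 260 (2011), pp.~3535--3595.

\bibitem{LSS}
{\sc E. H. Lieb, R. Seiringer and J. P. Solovej}, \textit{Ground-state energy of the
low-density Fermi gas}, Phys. Rev. A, 71 (2005), 053605.

\bibitem{LY}
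{\sc E. H. Lieb and J. Yngvason}, \textit{Ground state energy of the low density Bose
gas}, Phys. Rev. Lett., 80 (1998), pp.~2504--2507.

\bibitem{Lin}
{\sc Y.-J. Lin, K. Jim\'enez-Garc\'ia and I. B. Spielman}, \textit{Spin-orbit-coupled
Bose-Einstein condensates}, Nature, 471 (2011), pp.~83--86.

\bibitem{MNW}
{\sc N. Mokrza\'nski, M. Napi\'orkowski and J. Wojtkiewicz}, \textit{Ground state
energy of the dilute Bose-Hubbard gas on Bravais lattices}, arXiv:2602.16566.

\bibitem{Onsager}
{\sc L. Onsager}, \textit{Electrostatic interaction of molecules}, J. Phys. Chem., 43
(1939), pp.~189--196.

\bibitem{OB1}
{\sc T. Ozawa and G. Baym}, \textit{Renormalization of interactions of ultracold atoms
in simulated Rashba gauge fields}, Phys. Rev. A, 84 (2011), 043622.

\bibitem{OB2}
{\sc T. Ozawa and G. Baym}, \textit{Ground-state phases of ultracold bosons with
Rashba-Dresselhaus spin-orbit coupling}, Phys. Rev. A, 85 (2012), 013612.

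\bibitem{Wang}
{\sc C. Wang, C. Gao, C.-M. Jian and H. Zhai}, \textit{Spin-orbit coupled spinor
Bose-Einstein condensates}, Phys. Rev. Lett., 105 (2010), 160403.

\bibitem{YS}
{\sc K. Yang and S. Sachdev}, \textit{Quantum criticality of a Fermi gas with a
spherical dispersion minimum}, Phys. Rev. Lett., 96 (2006), 187001.
\end{thebibliography}
\end{document}
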